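# Reliability of Pure-State Quantum Channels Below the Critical Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reliability function of a pure-state quantum channel is known at rate zero and above the critical rate. This paper analyzes the rates in between, where the sphere-packing bound no longer meets the random coding bound of Burnashev and Holevo. It is shown that the random coding bound remains exact on an interval below the critical rate whenever the signal states are linearly independent and pairwise non-orthogonal. This includes every finite constellation of coherent states, at every energy. Orthogonal pairs are also allowed if the sphere-packing bound is finite somewhere below the critical rate. Weak signals are analyzed separately, without an independence assumption. If the pairwise infidelities are at most a small $\varepsilon$, the random coding bound is exact at all rates above a constant times $\varepsilon^2\log^2(1/\varepsilon)$, whereas the critical rate is at least of order $\varepsilon$. The converses hold for arbitrary codes and arbitrary joint measurements.

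## I. Introduction

A pure-state channel maps each input letter to a unit vector in a Hilbert space, and lets the receiver measure a whole block jointly. It models laser light sent over a lossy link. Its reliability function $E(R)$ is the best exponential decay rate of the error probability at transmission rate $R$.

Burnashev and Holevo [1] established the random coding bound $E(R)\ge E_r(R)$ and an expurgated bound, and found the zero-rate limit of $E(R)$. Dalai [2] proved the sphere-packing bound $E(R)\le E_{sp}(R)$, which meets $E_r$ above a critical rate $R_c$. Refinements and low-rate converses appear in [2]–[4]. The random coding bound was recently extended to mixed states [5]–[7], which determines $E(R)$ above $R_c$ in general. To our knowledge, $E(R)$ was not known at any rate in $(0,R_c)$ for any constellation of non-orthogonal pure states, even a binary one.

The closest results are classical. Barg and McGregor [8] showed that random coding is optimal on an interval below $R_c$ for the binary symmetric channel with crossover probability at least $0.046$, and Burnashev [9] enlarged the known region. These works rest on linear programming bounds in the manner of [10]. Alrabiah and Guruswami [11] recently derived such bounds from pure-state channels, with minimum distance rather than error probability as the criterion.

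This paper determines $E(R)$ on an interval below $R_c$ for two classes of pure-state channels. For linearly independent signals we improve the sphere-packing bound so that it continues along the random coding line. For weak signals we show that $E=E_r$ at all but a vanishing fraction of the rates below $R_c$.

*Remark 1.* Above $R_c$, errors are forced by a subspace that carries part of every codeword and has fewer dimensions than there are codewords. Below $R_c$, the projections of the codewords on this subspace still overlap. Unlike classical probabilities, however, these overlaps might be cancelled by the remaining components of the states. Both of our converses consist in excluding this cancellation.

Section II describes the model, and Section III develops the tools common to both results. Sections IV and V treat independent and weak signals. Section VI gives an example, and the appendices contain the technical estimates.

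## II. System Model

Let $\psi_x$, $x\in\mathcal X$, be finitely many unit vectors, not all parallel, with Gram matrix $g(x,y)=\langle\psi_x|\psi_y\rangle$. A codeword $(x_{i1},\dots,x_{in})$ is received as $\boldsymbol\psi_i=\bigotimes_{\nu=1}^n\psi_{x_{i\nu}}$. Let $P_e(n,R)$ be the least average error probability over all codes with at least $e^{nR}$ words and all measurements. Logarithms are natural, and

$$E(R)=\limsup_{n\to\infty}-\tfrac1n\log P_e(n,R).$$

For a distribution $Q$ on $\mathcal X$ put $\rho_Q=\sum_xQ(x)|\psi_x\rangle\langle\psi_x|$. Define

$$E_0(s)=\max_Q\,[-\log\operatorname{tr}\rho_Q^{1+s}],\qquad R_\infty=\max_Q\,[-\log\lambda_{\max}(\rho_Q)]>0,$$

$$E_r(R)=\max_{0\le s\le1}[E_0(s)-sR],\qquad E_{sp}(R)=\sup_{s\ge0}[E_0(s)-sR].$$

The only coding theorem we use is $E(R)\ge E_r(R)$ [1, Corollary 1].

Since $sR_\infty\le E_0(s)\le(1+s)R_\infty$, the function $E_{sp}$ is infinite below $R_\infty$ and finite above it. The critical rate $R_c$ is the least rate from which $E_{sp}=E_r$. In particular $R_c\ge R_\infty$.

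Our converses are expressed through

$$E_{t_0}(R)=\sup_{s\ge0}\,[E_0(s)-sR-t_0(s-1)^+],\qquad 0<t_0\le\infty. \tag{1}$$

The value $t_0=\infty$ restricts $s$ to $[0,1]$ and gives $E_r$. The function $E_{t_0}$ is finite and convex, hence continuous, for $R>R_\infty-t_0$.

We write $\|\cdot\|_q$ for Schatten norms, $\circ$ for the entrywise product, and $\langle X\rangle_x=\langle\psi_x|X|\psi_x\rangle$. Terms $o(n)$ are uniform over codes.

## III. Outage Analysis

### A. The Gram Matrix of a Good Code

The connection between error probability and the Gram matrix goes back to Holevo [12]; see also [1]. We need it in the following form, proved in Appendix A.

**Lemma 1.** *A code with average error probability $P_e$ has a constant-composition subcode, containing at least a fraction $\frac12(n+1)^{-|\mathcal X|}$ of its words, whose $N\times N$ Gram matrix satisfies*

$$G=I+\Delta_1+\Delta_2,\qquad \Delta_1\ge0,\qquad \max_i\Delta_1(i,i)\le p,\qquad \|\Delta_2\|_2^2\le3Np,$$

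*where $p=12(n+1)^{|\mathcal X|}P_e$.*

Fix $R>\max(0,R_\infty-t_0)$ and $\eta>0$, and start from a code of rate at least $R+2\eta$. From now on we work with the subcode of Lemma 1. Call its type $P$. For large $n$ it has $N\ge e^{n(R+\eta)}$ words. Our goal is

$$p\ge\exp\{-n(E_{t_0}(R)+\eta)-o(n)\}. \tag{2}$$

Letting $\eta\to0$ with $R+2\eta$ fixed, (2) gives $E\le E_{t_0}$ by continuity.

Lower bounds on $p$ will come from the following observation. Let $\Pi$ be a projector and $\kappa=\operatorname{rank}\Pi/N$. Suppose vectors $r_1,\dots,r_N$ have Gram matrix $bI+X+Y$ with $b\ge0$. Then

$$\min_i\|\Pi r_i\|^2\le b\kappa+\frac{\|X\|_1}{N}+\sqrt{\frac\kappa N}\,\|Y\|_2. \tag{3}$$

To see this, let $T$ have columns $r_i$, and let $\Lambda$ project on the range of $T^*\Pi T$. Then $\operatorname{rank}\Lambda\le N\kappa$ and

$$\sum_i\|\Pi r_i\|^2=\operatorname{tr}\Lambda T^*\Pi T\le\operatorname{tr}\Lambda T^*T.$$

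Hölder's inequality now gives (3).

### B. The Outage Subspace

We construct $\Pi$ by the exponential tilting used in sphere-packing arguments [2], [13], with the constant-composition exponent in a dual form like that of [14]. For $s\ge0$ and $Q$ with the same support as $P$, put

$$\rho=\rho_Q,\qquad Z=\operatorname{tr}\rho^{1+s},\qquad \Psi(s,Q)=-\log Z-(1+s)D(P\|Q)\le E_0(s).$$

Choose $(s,Q)$ to maximize $\Psi(s,Q)-sR-t_0(s-1)^+$. This objective vanishes at $(0,P)$. It tends to $-\infty$ as $s\to\infty$, uniformly in $P$ and $Q$, and also as $Q$ approaches the boundary. Hence a maximizer exists, and $s$ is bounded independently of the code.

Let $\lambda_0\ge\lambda_1\ge\cdots$ be the positive eigenvalues of $\rho$, with eigenvectors $e_a$. Define

$$\sigma_a=\lambda_a^{1+s}/Z,\qquad \ell=-\sum_a\sigma_a\log\lambda_a,\qquad R'=\ell-D(P\|Q)=\partial_s\Psi.$$

Stationarity in $Q$ says that $P(x)/Q(x)-\langle\rho^s\rangle_x/Z$ is constant on the support. Averaging over $Q$ shows that the constant is zero. Thus

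$$P(x)=Q(x)\langle\rho^s\rangle_x/Z. \tag{4}$$

Consequently, for every codeword,

$$W:=\prod_\nu\langle\rho^s\rangle_{x_{i\nu}}=Z^ne^{nD(P\|Q)},\qquad \omega:=e^{sn\ell}W=e^{-n(\Psi-sR')}. \tag{5}$$

Let $\Pi$ be the spectral projector of $\rho^{\otimes n}$ for the eigenvalues whose logarithms lie within $n^{2/3}$ of $-n\ell$. We claim that

$$\operatorname{rank}\Pi\le\omega e^{nR'+o(n)},\qquad \|\Pi\boldsymbol\psi_i\|^2\ge\omega e^{-o(n)},\qquad \Pi\le e^{sn\ell+o(n)}(\rho^s)^{\otimes n}. \tag{6}$$

The third bound is immediate. The first follows from $\operatorname{tr}(\rho^{\otimes n})^{1+s}=Z^n$ and $\omega e^{nR'}=Z^ne^{(1+s)n\ell}$.

For the second, draw independent indices $a_\nu$ from the laws

$$q_x(a)=|\langle e_a|\psi_x\rangle|^2\lambda_a^s/\langle\rho^s\rangle_x,\qquad x=x_{i\nu}.$$

By (4), $\sum_xP(x)q_x=\sigma$. Hence $\sum_\nu\log\lambda_{a_\nu}$ has mean $-n\ell$. Its variance is at most $n\sum_a\sigma_a\log^2\lambda_a\le n|\mathcal X|^2$, because $\sigma_a\le|\mathcal X|\lambda_a$. Chebyshev's inequality gives $\langle\boldsymbol\psi_i|\Pi(\rho^s)^{\otimes n}|\boldsymbol\psi_i\rangle\ge W/2$ for large $n$, which proves the second bound.

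### C. The Two Regimes

Put $t=R'-R$. By (6), $\kappa\le\omega e^{n(t-\eta)+o(n)}$. Optimality in $s$ leaves two cases.

*1) $s<1$.* Here $t\le0$ and $st=0$, so $\omega\ge e^{-nE_{t_0}(R)}$. Apply (3) with $r_i=\boldsymbol\psi_i$:

$$\omega e^{-o(n)}\le\kappa+p+\sqrt{3\kappa p}.$$

Since $\kappa$ is exponentially smaller than $\omega$, we get $p\ge\omega e^{-o(n)}$, and (2) holds.

*2) $s\ge1$.* Here $0\le t\le t_0$, and $t=t_0$ if $s>1$. Therefore $\omega e^{-nt}\ge e^{-nE_{t_0}(R)}$, and it suffices to prove

$$p\ge\omega e^{-n(t+\eta)-o(n)}. \tag{7}$$

The preceding argument now fails, because the term $\kappa$, which comes from the identity part of $G$, may exceed $\omega$. In the next two sections we replace $\boldsymbol\psi_i$ by vectors $r_i$ that have nearly the same projection on $\Pi$ but a much smaller norm.

## IV. Linearly Independent Signals

Assume that $g$ is invertible. Fix $R_0>0$, let $R\ge R_0$, and suppose that

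$$\text{no two signal states are orthogonal,}\quad\text{or}\quad R_0>R_\infty. \tag{8}$$

We work in case 2 of Section III-C.

### A. Moving the Signals Apart

Let $\psi_x^\sharp$ be the dual basis of the signals in their span, and let $C=1/\lambda_{\min}(g)\ge1$. In an auxiliary orthogonal space, choose vectors $\xi_x$ with the positive definite Gram matrix $(C+1)I-g^{-1}$. Extend $\rho$ and $\Pi$ by zero. Set

$$\chi_x=\psi_x^\sharp-\psi_x+\xi_x.$$

The vectors $\psi^\sharp_x$ have Gram matrix $g^{-1}$. Hence

$$\langle\psi_x|\chi_y\rangle=\mathbf 1_{x=y}-g(x,y),\qquad \langle\chi_x|\chi_y\rangle=g(x,y)+(C-1)\mathbf 1_{x=y}.$$

For real $\tau,\tau'$ it follows that

$$\langle\psi_x+\tau\chi_x|\psi_y+\tau'\chi_y\rangle=\begin{cases}g(x,y)(1-\tau)(1-\tau'),&x\ne y,\\ 1+C\tau\tau',&x=y.\end{cases} \tag{9}$$

This motion also takes the signals away from the outage subspace. Let $\Gamma$ be the matrix with entries $\sqrt{Q(x)Q(y)}\,g(x,y)$, and let $\Gamma_d$ be its diagonal part. The matrix $\Gamma$ has the same positive eigenvalues as $\rho$, and $\Gamma^s(x,x)=Q(x)\langle\rho^{s-1}\rangle_x$. Since $\rho\chi_x=Q(x)\psi_x-\rho\psi_x$, Hölder's inequality gives

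$$\frac1Z\sum_xQ(x)\langle\psi_x|\rho^s|\chi_x\rangle=\frac{\operatorname{tr}\Gamma_d\Gamma^s}{\operatorname{tr}\Gamma^{1+s}}-1\le\frac{\|\Gamma_d\|_{1+s}}{\|\Gamma\|_{1+s}}-1\le-c. \tag{10}$$

Here $c\in(0,1]$ depends only on the channel and $R_0$; the last inequality is proved in Appendix B.

We now fix the parameters. Take

$$t_0=\frac{c\,e^{-28/c}}{8|\mathcal X|C},\qquad \eta\le t_0,\qquad \delta=\frac{t+\eta}5,\qquad L=\Big\lceil\frac{c\delta n}4\Big\rceil. \tag{11}$$

Thus $\eta/5\le\delta\le t_0$.

### B. Removing the Low-Order Terms

Expand each codeword around the moved signals:

$$\Phi_i(z)=\bigotimes_\nu\big(\psi_{x_{i\nu}}+\delta(1-z)\chi_{x_{i\nu}}\big)=\sum_lz^lw_{i,l},\qquad r_i=\sum_{l\ge L}w_{i,l}.$$

Since $\Phi_i(1)=\boldsymbol\psi_i$, the vector $r_i$ is the codeword with its first $L$ terms removed. We show that these terms are negligible on $\Pi$.

Let $|z|=1/2$ and $\tau=\delta(1-z)$, so that $\operatorname{Re}\tau\ge\delta/2$ and $|\tau|\le2\delta$. Apply the third bound of (6), then (5), the arithmetic–geometric mean inequality, and (4):

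$$\begin{aligned}\|\Pi\Phi_i(z)\|^2&\le\omega e^{o(n)}\Big(\frac1Z\sum_xQ(x)\langle\psi_x+\tau\chi_x|\rho^s|\psi_x+\tau\chi_x\rangle\Big)^n\\ &\le\omega e^{o(n)}\big(1-c\delta+4|\mathcal X|C\delta^2\big)^n\\ &\le\omega e^{-c\delta n/2+o(n)}.\end{aligned}$$

The second line uses (10), $\|\chi_x\|^2=C$, and $\lambda_0^s/Z\le1/\lambda_0\le|\mathcal X|$. The third uses (11).

Cauchy's estimate on the circle $|z|=1/2$ now gives

$$\|\Pi(\boldsymbol\psi_i-r_i)\|\le2^L\sqrt\omega\,e^{-c\delta n/4+o(n)}\le\sqrt\omega\,(2/e)^{c\delta n/4}e^{o(n)}.$$

This is exponentially smaller than $\sqrt\omega$. Together with (6), it yields

$$\|\Pi r_i\|^2\ge\omega e^{-o(n)}. \tag{12}$$

### C. Error Probability

Let $d_{ij}$ be the Hamming distance between codewords $i$ and $j$. By (9),

$$\langle r_i|r_j\rangle=G(i,j)\,m(d_{ij}),$$

where $m(d)$ is the sum of the coefficients of $z^lz'^{\,l'}$, over $l,l'\ge L$, in

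$$\big[(1-\delta+\delta z)(1-\delta+\delta z')\big]^d\,\big[1+C\delta^2(1-z)(1-z')\big]^{n-d}. \tag{13}$$

Let $M$ be the matrix with entries $m(d_{ij})$. The following properties are proved in Appendix C.

**Lemma 2.** *For large $n$:*

1. $m(0)\le e^{-5\delta n}$;
2. $0\le m(d)\le1+Cn\delta^2$ *for all $d$;*
3. $\|X\circ M\|_1\le e^{5\delta n}\|X\|_1$ *for every matrix $X$.*

The Gram matrix of the $r_i$ is $m(0)I+\Delta_1\circ M+\Delta_2\circ M$, and $\|\Delta_1\|_1\le Np$. Combining (3), (12) and Lemma 2,

$$\omega e^{-o(n)}\le e^{-5\delta n}\kappa+e^{5\delta n}p+(1+Cn\delta^2)\sqrt{3\kappa p}.$$

Recall that $5\delta=t+\eta$ and $\kappa\le\omega e^{n(t-\eta)+o(n)}$. The first term on the right is therefore at most $\omega e^{-2\eta n+o(n)}$. So one of the other two terms is at least $\omega e^{-o(n)}$, and either possibility implies (7). We have proved the following converse.

**Theorem 1.** *Let the signal states be linearly independent, and let $R_0>0$ satisfy (8). There is $t_0>0$, depending only on the channel and $R_0$, such that*

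$$E(R)\le\sup_{s\ge0}\,[E_0(s)-sR-t_0(s-1)^+]\qquad\text{for all }R>\max(R_0,R_\infty-t_0).$$

It remains to compare this bound with $E_r$. Take $R_0=R_\infty/2$ if no two states are orthogonal. Otherwise assume $R_c>R_\infty$ and take $R_0=(R_\infty+R_c)/2$.

For $R\ge R_c$ we have $E_{t_0}\le E_{sp}=E_r$. Now let $R=R_c-\beta$ with $0<\beta<\min(t_0,R_c-R_0)$. The terms of (1) with $s\le1$ are at most $E_r(R)$. A term with $s\ge1$ equals

$$[E_0(s)-sR_c]+\beta-(t_0-\beta)(s-1), \tag{14}$$

and the bracket is at most $E_{sp}(R_c)=E_r(R_c)$. There are two possibilities.

- If $E_r(R_c)=E_0(1)-R_c$, then (14) is at most $E_0(1)-R\le E_r(R)$.
- Otherwise, by continuity, there is $\zeta>0$ such that the bracket is at most $E_r(R_c)-\zeta$ for $1\le s\le1+\zeta$. For $\beta\le\min(\zeta,\,t_0\zeta/(1+\zeta))$, expression (14) is then at most $E_r(R_c)\le E_r(R)$ for every $s\ge1$.

Thus we have the main result.

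**Theorem 2.** *Let the signal states be linearly independent. Suppose that no two of them are orthogonal, or that $R_c>R_\infty$. Then there is $R_1<R_c$ such that $E(R)=E_r(R)$ for all $R\ge R_1$.*

*Remark 2.* Some condition beyond independence is necessary. For an orthonormal alphabet, $R_c=R_\infty=\log|\mathcal X|$ and $E(R)$ is infinite below $R_c$.

*Remark 3.* The constant in (11) is very small, so Theorem 2 is a qualitative statement. The next section obtains a long interval when the signals are weak.

## V. Weak Signals

We now drop linear independence. Assume instead that

$$\varepsilon=\max_{x,y}\big(1-|g(x,y)|^2\big)$$

is below a sufficiently small absolute constant. Take $t_0=\infty$. In case 2 of Section III-C we then have $s=1$ and $\omega e^{-nt}=e^{n(R-\Psi)}$. Put

$$b=3\varepsilon,\qquad \theta=\lceil10^5\,n\varepsilon^2\log(1/\varepsilon)\rceil,\qquad B=(nb/\theta)^{203\theta}.$$

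For large $n$ we have $\theta\ge10^4nb^2$ and $e\le nb/\theta\le1/\varepsilon$.

### A. Decomposition by Excitation Number

Every letter satisfies $\langle\rho\rangle_x\ge1-\varepsilon$. Hence $\lambda_0\ge1-\varepsilon$, and the other eigenvalues sum to at most $\varepsilon$. With $\alpha_x=\langle e_0|\psi_x\rangle$, it follows that

$$|\alpha_x|^2\ge1-2\varepsilon,\qquad \lambda_0|\alpha_x|^2\le\langle\rho\rangle_x\le\lambda_0|\alpha_x|^2(1+3\varepsilon^2),\qquad Z\le\lambda_0^2(1+2\varepsilon^2),$$

$$\ell+\log\lambda_0=\sum_{a\ge1}\sigma_a\log(\lambda_0/\lambda_a)\le2\varepsilon^2\log(1/\varepsilon). \tag{15}$$

The product $A=\prod_\nu|\alpha_{x_{i\nu}}|^2$ is the same for all codewords. By (5), $\omega=e^{n\ell}W$ and $e^{-n\Psi}=W^2/Z^n$. The preceding estimates therefore give

$$\omega\le Ae^{\theta/2},\qquad A^2\le e^{-n\Psi+\theta}. \tag{16}$$

If $2p>Ae^{\theta/2}$, then (7) already holds. We assume from now on that $2p\le Ae^{\theta/2}$.

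Let $\Pi_k$ project on the span of the product vectors in which exactly $k$ factors are orthogonal to $e_0$ and the others equal $e_0$. Let $G_k\ge0$ be the Gram matrix of the vectors $\Pi_k\boldsymbol\psi_i$. Then

$$f_{ij}(z):=\sum_kG_k(i,j)z^k=c_{ij}\prod_\nu(1+\beta_\nu z),\qquad |c_{ij}|=A,\quad|\beta_\nu|\le b.$$

Here $1+\beta_\nu=g(x,y)/(\bar\alpha_x\alpha_y)$, where $x,y$ are the letters of the two codewords at position $\nu$. Write $u_{ij}=\sum_\nu\beta_\nu$.

The coefficients of such polynomials obey the following estimates, proved in Appendix D.

**Lemma 3.** *Let $f(z)=\sum_kf_kz^k$ be a product of at most $2n$ factors $1+\beta_\nu z$ with $|\beta_\nu|\le b$, and let $u=\sum_\nu\beta_\nu$.*

1. *For $|z|\le e$, $\ |\log f(z)-uz|\le\theta/4$.*
2. *If $|u|\ge\theta$ and $0\le k\le200\theta$, then $f_k\ne0$ and $|(k+1)f_{k+1}/f_k-u|\le|u|/2$.*
3. *If $f$ has real coefficients and $u\ge\theta$, then $|f_k|\le f(1)$ for all $k$.*

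Call a pair $i\ne j$ *close* if $\operatorname{Re}u_{ij}\ge\theta$. By part 1, a close pair has $|G(i,j)|\ge Ae^{3\theta/4}\ge2p$. Since $\Delta_1\ge0$ has diagonal at most $p$, all its entries have modulus at most $p$. Thus $|G(i,j)|\le2|\Delta_2(i,j)|$ for close pairs, and

$$\sum_{\text{close}}|G(i,j)|^2\le12Np. \tag{17}$$

### B. Intermediate Excitation Numbers

Let $5\theta\le k\le100\theta$. We bound $\|G_k\|_2$ by a positivity argument of the linear programming type [10]. The polynomial

$$\phi_{ij}(z)=f_{ij}(z)\overline{f_{ij}(\bar z)}=\sum_l\phi_{ij,l}z^l$$

has real coefficients. Lemma 3 applies to $\phi_{ij}/A^2$ with $u=2\operatorname{Re}u_{ij}$. Moreover

$$\sum_{i,j}\phi_{ij,l}=\sum_{k'+k''=l}\operatorname{tr}G_{k'}G_{k''}$$

is a sum of nonnegative terms. Therefore

$$\|G_k\|_2^2\le\sum_{i,j}\big(\phi_{ij,2k}+201\,\phi_{ij,2k+1}\big). \tag{18}$$

We bound the summand in four cases.

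- If $i\ne j$ and $\operatorname{Re}u_{ij}\le-\theta$, part 2 shows that the coefficients alternate in sign and that $\phi_{ij,2k+1}\le-\phi_{ij,2k}/201$. The summand is nonpositive.
- If $i\ne j$ and $|\operatorname{Re}u_{ij}|<\theta$, part 1 and Cauchy's estimate on $|z|=e$ bound both coefficients by $A^2e^{2e\theta+\theta/4-10\theta}\le A^2e^{-4\theta}$.
- If the pair is close, part 3 bounds both coefficients by $\phi_{ij}(1)=|G(i,j)|^2$.
- If $i=j$, both are at most $A^2\sum_{l\le201\theta}(2nb)^l/l!\le A^2(nb/\theta)^{201\theta}e^{2\theta}\le A^2B$.

With (17), this gives

$$\|G_k\|_2^2\le202\,N\big(12p+A^2B+NA^2e^{-4\theta}\big). \tag{19}$$

### C. Error Probability

Set $r_i=\sum_{k\le100\theta}\Pi_k\boldsymbol\psi_i$. Write the Gram matrix of these vectors as

$$\sum_{k\le100\theta}G_k=G-I-\Xi=\Delta_1+(\Delta_2-\Xi).$$

On the diagonal,

$$|\Xi(i,i)|^2=\|r_i\|^4\le A^2\Big(\sum_{k\le100\theta}(nb)^k/k!\Big)^2\le A^2B.$$

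Off the diagonal, $\Xi(i,j)=\sum_{k>100\theta}G_k(i,j)$, and there are two cases.

If $|u_{ij}|\le30\theta$, Cauchy's estimate on $|z|=e$ gives $|G_k(i,j)|\le Ae^{30e\theta+\theta/4-k}$. Hence $|\Xi(i,j)|\le Ae^{-\theta}$.

If $|u_{ij}|>30\theta$, part 2 of Lemma 3 shows that $|G_k(i,j)|$ grows by a factor of at least $3$ at each step up to $k=5\theta$. Therefore

$$|\Xi(i,j)|\le|G(i,j)|+(100\theta+1)\max_{5\theta\le k\le100\theta}|G_k(i,j)|.$$

The term $|G(i,j)|$ is controlled by (17) if the pair is close. Otherwise it is at most $Ae^{5\theta/4}\le|G_{5\theta}(i,j)|$.

Summing the squares and using (19), we obtain

$$\|\Xi\|_2^2/N\le e^{o(n)}\big(p+A^2B+NA^2e^{-2\theta}\big).$$

If $R$ exceeds a large enough absolute constant times $\varepsilon^2\log^2(1/\varepsilon)$, then $Be^{2\theta}\le e^{nR}\le N$. By (16),

$$\|\Xi\|_2^2/N\le e^{o(n)}\big(p+Ne^{-n\Psi-\theta}\big). \tag{20}$$

Finally, consider a product eigenvector of $\rho^{\otimes n}$ in the range of $\Pi$. By (15), it satisfies

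$$\sum_\nu\log(\lambda_0/\lambda_{a_\nu})\le2n\varepsilon^2\log(1/\varepsilon)+n^{2/3}\le\theta.$$

Each factor other than $e_0$ contributes at least $1$ to this sum, so there are at most $\theta$ such factors. Hence $\Pi r_i=\Pi\boldsymbol\psi_i$, and (3) and (6) give

$$\omega e^{-o(n)}\le p+\sqrt{\kappa/N}\,\big(\|\Delta_2\|_2+\|\Xi\|_2\big).$$

Thus either $p\ge\omega e^{-o(n)}$, or

$$p+\|\Xi\|_2^2/N\ge e^{-o(n)}\omega^2/\kappa\ge Ne^{-n\Psi-o(n)}.$$

In the latter case, since $\theta$ is linear in $n$, (20) forces $p\ge Ne^{-n\Psi-o(n)}\ge\omega e^{-nt-o(n)}$. Both cases give (7), which proves the following.

**Theorem 3.** *There are absolute constants $\varepsilon_0,K>0$ with the following property. If a finite set of pure states has $0<\varepsilon=\max_{x,y}(1-|\langle\psi_x|\psi_y\rangle|^2)\le\varepsilon_0$, then*

$$E(R)=E_r(R)\qquad\text{for all }R\ge K\varepsilon^2\log^2(1/\varepsilon).$$

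*Remark 4.* Using the two most distant states with equal probability shows that $R_c\ge R_\infty\ge\varepsilon/4$. Theorem 3 therefore leaves undetermined only a fraction $O(\varepsilon\log^2(1/\varepsilon))$ of the rates below $R_c$.

## VI. Example: Coherent-State Signaling

Distinct coherent states are linearly independent and non-orthogonal. Theorem 2 therefore applies to every finite optical constellation, including phase-shift keying, quadrature amplitude modulation and on-off keying, at any energy.

For binary phase-shift keying with mean photon number $\bar n$, the overlap is $\gamma=e^{-2\bar n}$. The formulas of [1, Section 4] give

$$R_c=-\frac{(1-\gamma)^2\log\frac{1-\gamma}2+(1+\gamma)^2\log\frac{1+\gamma}2}{2(1+\gamma^2)}.$$

For every $\bar n>0$, Theorem 2 shows that

$$E(R)=\log\frac2{1+\gamma^2}-R$$

on an interval $[R_1,R_c]$ of positive length. For small $\bar n$ we have $\varepsilon=1-\gamma^2\approx4\bar n$, and Theorem 3 extends this formula down to rates of order $\bar n^2\log^2(1/\bar n)$.

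The expurgated bound of [1] exceeds $E_r$ below the rate

$$\log\frac2{1+\gamma^2}+\frac{\gamma^2\log\gamma^2}{1+\gamma^2}=\frac{\varepsilon^2}8+O(\varepsilon^3).$$

The threshold in Theorem 3 is thus optimal up to a factor $O(\log^2(1/\varepsilon))$.

## VII. Conclusion

Random coding remains optimal below the critical rate for every channel with linearly independent, non-orthogonal pure states. For weak signals, independent or not, it is optimal at all but a vanishing fraction of the rates. The results do not cover mixed states, or linearly dependent constellations of strong signals. For strong signals, they also leave open how far below the critical rate the optimality extends.

## Appendix

### A. Proof of Lemma 1

Keep the $N_0$ words of the most frequent type. Their average error probability is some $P'\le(n+1)^{|\mathcal X|}P_e$.

By Naimark's theorem, we may take the measurement to consist of mutually orthogonal projectors $M_i$ in a larger space. Let $y_i=M_i\boldsymbol\psi_i/\|M_i\boldsymbol\psi_i\|$, using a fresh orthogonal unit vector when the denominator vanishes. The $y_i$ are orthonormal, and

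$$\|\boldsymbol\psi_i-y_i\|^2=2-2\|M_i\boldsymbol\psi_i\|\le2\big(1-\|M_i\boldsymbol\psi_i\|^2\big).$$

Mirsky's inequality [15] states that the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance. The eigenvalues $\mu$ of the Gram matrix $G$ therefore satisfy

$$\sum(\sqrt\mu-1)^2\le2N_0P'.$$

For $\mu>4$ we have $\mu-1\le3(\sqrt\mu-1)^2$. For $\mu\le4$ we have $(\mu-1)^2\le9(\sqrt\mu-1)^2$. Let $\Delta_1$ and $\Delta_2$ be the corresponding spectral parts of $G-I$. Then

$$\Delta_1\ge0,\qquad \operatorname{tr}\Delta_1\le6N_0P',\qquad \|\Delta_2\|_2^2\le18N_0P'.$$

At least half of the diagonal entries of $\Delta_1$ are at most $12P'$. Restricting all three matrices to those indices proves the lemma.

### B. Proof of the Last Inequality in (10)

In case 2 we have $\ell\ge R'\ge R\ge R_0$. Regard $\ell$ as a function of $(s,Q)$. The entropy of $\sigma$ equals $(1+s)\ell+\log Z$ and is at most $\log|\mathcal X|$. Since $Z\ge\lambda_0^{1+s}$,

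$$0\le\ell+\log\lambda_0\le\frac{\log|\mathcal X|}{1+s}.$$

Thus $\ell$ extends continuously to $s=\infty$, with value $-\log\lambda_0$. The set of pairs $(s,Q)$ with $1\le s\le\infty$ and $\ell\ge R_0$ is compact. The ratio $\|\Gamma_d\|_{1+s}/\|\Gamma\|_{1+s}$ is continuous on it, so it suffices to show that the ratio is below $1$ at each point.

For finite $s$, strict convexity shows that the ratio is below $1$ unless $\Gamma$ is diagonal. If $\Gamma$ is diagonal, then $Q$ is supported on $k$ orthogonal states. Since $\ell$ is nonincreasing in $s$, we get $\ell\le\log k\le R_\infty$. This contradicts $\ell\ge R_0$ under either alternative of (8), because the first alternative forces $k=1$.

For $s=\infty$ we have $\ell\le R_\infty$, so only the first alternative of (8) is relevant. As $\ell>0$, the distribution $Q$ is not a point mass. The row of $\Gamma$ with the largest diagonal entry then contains a nonzero off-diagonal entry. Hence $\lambda_{\max}(\Gamma)>\max_xQ(x)$.

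### C. Proof of Lemma 2

*Parts 1 and 2.* Put $v=Cn\delta^2$. Expanding (13) gives

$$m(d)=\sum_{k\ge0}\binom{n-d}k(C\delta^2)^k\,T_k^2,$$

where $T_k$ is the sum of the coefficients of degree at least $L$ in $(1-z)^k(1-\delta+\delta z)^d$. In particular $m(d)\ge0$.

The number $T_0$ is a binomial tail probability, and it vanishes for $d=0$. For $k\ge1$ the sum telescopes, so $-T_k$ is the coefficient of $z^{L-1}$ in $(1-z)^{k-1}(1-\delta+\delta z)^d$. Parseval's identity on the circle $|z|=\varrho$, summed over $k$, gives

$$m(d)-T_0^2\le v\,\varrho^{-2(L-1)}\max_{|z|=\varrho}e^{v|1-z|^2}\,|1-\delta+\delta z|^{2d}. \tag{21}$$

If $d\delta\ge2v$, take $\varrho=1$. On this circle $|1-\delta+\delta z|^2=1-\delta(1-\delta)|1-z|^2$. Since $\delta\le1/2$, the right side of (21) is at most $v$.

If $d\delta<2v$, take $\varrho=e^{14/c}$. The maximum in (21) is at most $e^{8v\varrho^2}$, which by (11) is at most $e^{\delta n}$. Also $\varrho^{-2L}\le e^{-7\delta n}$. The right side of (21) is therefore at most $v\varrho^2e^{-6\delta n}$, and hence at most $\min(v,e^{-5\delta n})$ for large $n$. This case includes $d=0$, so both parts follow.

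*Part 3.* With $\tau=\delta(1-z)$ and $\tau'=\delta(1-z')$, the polynomial (13) at $d=d_{ij}$ equals

$$\prod_\nu\Big[(1-\tau)(1-\tau')+\mathbf 1_{x_{i\nu}=x_{j\nu}}\big(\tau+\tau'+(C-1)\tau\tau'\big)\Big].$$

As polynomials in $z$ and $z'$, the two terms in each factor have total absolute coefficient sum at most $1+4\delta+4C\delta^2\le1+5\delta$.

Hence $M$ is a linear combination of entrywise products of the matrices $(\mathbf 1_{x_{i\nu}=x_{j\nu}})_{ij}$, with absolute coefficient sum at most $e^{5\delta n}$. Entrywise multiplication by any such product is a pinching, which does not increase the trace norm. This proves part 3.

### D. Proof of Lemma 3

Part 1 follows from $|\log(1+w)-w|\le|w|^2$ for $|w|\le1/2$, since $2e^2nb^2\le\theta/4$.

For part 2, write $f'/f=\sum_{l\ge0}u_lz^l$. Then $u_0=u$ and $|u_l|\le2nb^{l+1}$, and

$$(k+1)f_{k+1}=uf_k+\sum_{l=1}^ku_lf_{k-l}.$$

We use induction on $k$, starting from $f_0=1$. The claim for smaller indices gives $f_k\ne0$ and $|f_{k-l}|\le400^l|f_k|$. When $400b\le1/2$, the last sum is therefore at most $1600\,nb^2|f_k|\le|u||f_k|/2$, as required.

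For part 3, write $\log f(z)=\sum_{l\ge1}h_lz^l$. The $h_l$ are real, with $h_1=u$ and $|h_l|\le2nb^l/l$. Since $1-\cos l\varphi\le l^2(1-\cos\varphi)$,

$$\log f(1)-\log|f(e^{i\varphi})|=\sum_lh_l(1-\cos l\varphi)\ge(1-\cos\varphi)\Big(u-2n\sum_{l\ge2}lb^l\Big)\ge0.$$

Thus $|f|\le f(1)$ on the unit circle, and Cauchy's estimate completes the proof.
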